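\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\newcommand{\qcm}{q_{\mathrm{CM}}}

\begin{document}

\title{Face degrees and increasing $h$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least lower bound on the degrees of the faces of a pure simplicial complex which forces a given initial segment of its $h$-vector to increase. This answers a question of Swartz. He also asked what happens for Cohen--Macaulay complexes, and here our answer is partial: the bound needed for the whole $h$-vector drops asymptotically by a factor of at least two, and we find it exactly in dimension at most $11$.
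\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study how large the links of a simplicial complex must be in order for its $h$-vector to increase. For pure complexes we obtain the exact answer by counting faces. For Cohen--Macaulay complexes we obtain smaller bounds by restricting a monomial basis of an artinian reduction to the stars of the vertices.

Let $\Delta$ be a pure simplicial complex of dimension $d-1$, where $d\ge 2$. We write $f_a$ for the number of faces with $a$ vertices, so $f_0=1$. The $h$-vector $(h_0,\dotsc,h_d)$ is defined by $\sum_a h_at^a=\sum_a f_at^a(1-t)^{d-a}$. Equivalently,
\begin{equation}\label{eq:fh}
f_a=\sum_{m=0}^{a}\binom{d-m}{a-m}h_m \quad\text{for } 0\le a\le d.
\end{equation}
The \emph{degree} $\deg G$ of a face $G$ is the number of vertices of its link. A \emph{ridge} is a face with $d-1$ vertices. The Cohen--Macaulay property always refers to a fixed field $k$, whose characteristic is arbitrary.

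\begin{definition}
For $2\le i\le d$, let $q(i,d)$ be the least integer $q$ with the following property: if $\Delta$ is pure of dimension $d-1$ and every face with $i-1$ vertices has degree at least $q$, then $h_0<h_1<\dotsb<h_i$. Let $\qcm(i,d)$ be the least such integer when $\Delta$ is also required to be Cohen--Macaulay.
\end{definition}

These numbers arose in the study of Cohen--Macaulay connectivity. Following Baclawski \cite{Baclawski}, a complex is \emph{$q$-Cohen--Macaulay} if deleting any set of fewer than $q$ vertices leaves a Cohen--Macaulay complex of the same dimension. Every ridge of such a complex has degree at least $q$, since deleting the vertices of its link turns it into a maximal face. Chari showed that the first half of the $h$-vector is nondecreasing for complexes with a convex ear decomposition \cite{Chari}. Adiprasito, Papadakis, and Petrotou proved the same for all complexes which are $2$-Cohen--Macaulay in characteristic $2$ \cite{APP}. The second half is less well understood. For example, $(1,18,68,66,71)$ is the $h$-vector of a $2$-Cohen--Macaulay complex \cite[Section~5]{Swartz35}.

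Swartz proved that $q(i,d)$ is finite, so sufficiently high connectivity makes the whole $h$-vector increase. He asked for the optimal value, and he asked how it changes for Cohen--Macaulay complexes \cite[Section~4]{SwartzgElements}. Our first result answers the first question.

\begin{theorem}\label{thm:pure}
For $2\le i\le d$, we have
\[
q(i,d)=\begin{cases}
i(d+2-i) &\textrm{ if } i\le (d+3)/2,\\
\lfloor (d+3)^2/4\rfloor-i &\textrm{ if } i>(d+3)/2.
\end{cases}
\]
\end{theorem}

The proof is elementary, and the extremal complexes come from Reed--Solomon codes. Our results on the second question are consequences of the following linear inequality.

\begin{theorem}\label{thm:inequality}
Let $\Delta$ be a Cohen--Macaulay complex of dimension $d-1$, and let $1\le l\le d-1$. If every face with $l$ vertices has degree at least $\delta$, then
\begin{equation}\label{eq:main}
l(d-l+1)\,h_l\ \ge\ \sum_{m=0}^{l-1}\binom{d-m}{l-m}\left(\delta-\frac{(l+1)(d-l)}{l+1-m}\right)h_m.
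\end{equation}
In particular, if $l\ge 2$ and $\delta\ge l+(l+1)(d-l)/2$, then $h_{l-1}<h_l$.
\end{theorem}

\begin{corollary}\label{cor:CM}
For $2\le i\le d$, we have
\[
d+i\ \le\ \qcm(i,d)\ \le\ \max\left\{\,i(d+2-i),\ \lceil (d+5)^2/8\rceil-i-1\,\right\}.
\]
Consequently, $\qcm(i,d)<q(i,d)$ whenever $i\ge (d+5)/2$, and $\qcm(d,d)=2d$ for $2\le d\le 12$.
\end{corollary}

\begin{proof}
The lower bound is Proposition~\ref{prop:CMconstruction}. Let $q$ be the displayed maximum, and let $\Delta$ be a Cohen--Macaulay complex in which all faces with $i-1$ vertices have degree at least $q$. As $q\ge i(d+2-i)\ge 2d$, there are more than $2d$ vertices, so $h_1=f_1-d>h_0$. Let $2\le l<i$. By Lemma~\ref{lem:degrees}, each face with $l$ vertices has degree at least
\[
q+i-1-l\ \ge\ \frac{(d+5)^2}{8}-l-2\ \ge\ \frac{(l+1)(d+4-l)}{2}-l-2\ =\ l+\frac{(l+1)(d-l)}{2}.
\]
Theorem~\ref{thm:inequality} then gives $h_{l-1}<h_l$. Finally, $h_{i-1}<h_i$ by Lemma~\ref{lem:last}. This proves the upper bound.

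If $i\ge(d+5)/2$, then $d\ge 5$. In this case both $i(d+3-i)$ and $\lceil (d+5)^2/8\rceil-1$ are less than $((d+3)^2-1)/4$, so $\qcm(i,d)<q(i,d)$ by Theorem~\ref{thm:pure}. If $2\le d\le 12$, then $(d+5)^2/8\le 3d+1$, so the two bounds for $\qcm(d,d)$ agree.
\end{proof}

In particular, a $q$-Cohen--Macaulay complex of dimension $d-1$ has a strictly increasing $h$-vector as soon as $q\ge\max\{2d,\lceil (d+5)^2/8\rceil-d-1\}$. For comparison, $q(d,d)$ is asymptotic to $d^2/4$, and it exceeds $2d$ for all $d\ge5$; see Example~\ref{ex:five}.

We have not determined $\qcm(i,d)$ in general, nor the order of growth of $\qcm(d,d)$. In Section~\ref{sec:further} we narrow the gap for two classes of Cohen--Macaulay complexes. If faces of the same size have comparable degrees, then ridges of degree $O(d^2\log\log d/\log d)$ suffice. If the complex is balanced, then the optimal bound is $2d$ in every dimension.

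\medskip

The proof of Theorem~\ref{thm:inequality} does not construct a Lefschetz element, and this is why it applies past the middle degree and in every characteristic. We choose a basis of face monomials for one graded piece of an artinian reduction. Restricting to stars and applying McMullen's formula for the $h$-vectors of vertex links \cite{McMullen}, we find that the faces in the basis have large total degree. This leaves little degree for the other faces, of which there are many when $h_{l-1}$ is large.

\section{Pure complexes}

In this section, we prove Theorem~\ref{thm:pure}. Counting incidences between faces of consecutive sizes gives
\begin{equation}\label{eq:count}
\sum_{G\in\Delta,\ |G|=a}\deg G=(a+1)f_{a+1}\quad\text{for }0\le a\le d-1.
\end{equation}

\begin{lemma}\label{lem:degrees}
Let $\Delta$ be pure of dimension $d-1$, and let $i\le d$. If every face with $i-1$ vertices has degree at least $q$, then every face with $a\le i-1$ vertices has degree at least $q+i-1-a$.
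\end{lemma}

\begin{proof}
A face $G$ with $a$ vertices lies in a face $T$ with $i-1$ vertices. The link of $G$ contains the vertices of $T\smallsetminus G$ and those of $\lk T$, and these two sets are disjoint.
\end{proof}

The examples are obtained from Reed--Solomon codes \cite{ReedSolomon}.

\begin{proposition}\label{prop:RS}
Let $2\le l\le i\le d$. There is a pure complex of dimension $d-1$ with $h_l<h_{l-1}$ in which every face with $i-1$ vertices has degree $l(d+3-l)-i-1$.
\end{proposition}

\begin{proof}
Multiplying the definition of the $h$-vector by $1-t$ gives
\begin{equation}\label{eq:difference}
h_l-h_{l-1}=\sum_{a=0}^{l}(-1)^{l-a}\binom{d+1-a}{l-a}f_a.
\end{equation}
Set $b=l(d+3-l)-2$, and note that $b\ge 2d$. Choose a prime $p\ge b$ and a set $X\subseteq\mathbb{F}_p$ of size $b$. A \emph{block} is the graph in $X\times\mathbb{F}_p$ of a polynomial over $\mathbb{F}_p$ of degree at most $l-2$. Let $\Delta$ consist of all subsets of blocks with at most $d$ elements. This complex is pure of dimension $d-1$.

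By interpolation, any $l-1$ points with distinct first coordinates lie in exactly one block. Hence $f_a=\binom{b}{a}p^{\min(a,\,l-1)}$ for $a\le d$, and every face with $i-1$ vertices has degree $b-i+1$, as required. By \eqref{eq:difference}, $h_l-h_{l-1}$ is a polynomial in $p$ of degree at most $l-1$. Its coefficient of $p^{l-1}$ is
\[
\binom{b}{l}-(d+2-l)\binom{b}{l-1}=-\frac1l\binom{b}{l-1},
\]
because $b-l+1=l(d+2-l)-1$. Thus $h_l<h_{l-1}$ when $p$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
The value in the statement is $q=\max_{2\le l\le i}\,l(d+3-l)-i$. Proposition~\ref{prop:RS} shows that $q(i,d)\ge q$.

Conversely, suppose that $\Delta$ is pure and that all faces with $i-1$ vertices have degree at least $q$. As $q\ge 2d$, there are more than $2d$ vertices, so $h_0<h_1$. For $1\le a\le i$, Lemma~\ref{lem:degrees} and \eqref{eq:count} give
\[
af_a\ge(q+i-a)f_{a-1}\ge a(d+2-a)f_{a-1}.
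\]
Fix $2\le l\le i$, and set $t_a=\binom{d+1-a}{l-a}f_a>0$ for $0\le a\le l$. For $1\le a\le l$, we have
\[
\frac{t_a}{t_{a-1}}=\frac{l-a+1}{d+2-a}\cdot\frac{f_a}{f_{a-1}}\ge l-a+1.
\]
Setting $t_{-1}=0$, we can write \eqref{eq:difference} as $h_l-h_{l-1}=(t_l-t_{l-1})+(t_{l-2}-t_{l-3})+\dotsb$. Every bracket is nonnegative, and the second one is positive.
\end{proof}

\begin{example}\label{ex:five}
Take $d=i=5$ and $l=4$ in Proposition~\ref{prop:RS}, so $b=14$. Every ridge has degree $10=2d$, and
\[
h_4-h_3=-91p^3+546p^2-140p+15,
\]
which is negative for $p=17$. By Corollary~\ref{cor:CM}, this cannot happen for a Cohen--Macaulay complex of the same dimension and ridge degree.
\end{example}

\section{Monomial bases and stars}

In this section, we prove Theorem~\ref{thm:inequality}. Throughout, $\Delta$ is Cohen--Macaulay of dimension $d-1$. Extending the field does not affect this property, so we assume that $k$ is infinite.

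Let $\theta_1,\dotsc,\theta_d$ be a linear system of parameters for the Stanley--Reisner ring $k[\Delta]$, and set $A=k[\Delta]/(\theta_1,\dotsc,\theta_d)$. We use two standard facts \cite[Chapters II and III]{StanleyBook}. First, $\dim A^l=h_l$, so the $h$-vector is nonnegative. Second, $A^l$ is spanned by the monomials $x^G=\prod_{v\in G}x_v$, where $G$ is a face with $l$ vertices.

We also use McMullen's formula \cite{McMullen}, which holds for all pure complexes (see \cite{SwartzLower}):
\begin{equation}\label{eq:mcmullen}
\sum_{v}h_l(\lk v)=(l+1)h_{l+1}+(d-l)h_l\quad\text{for }0\le l\le d-1.
\end{equation}
Here the sum is over the vertices of $\Delta$.

\begin{lemma}\label{lem:basis}
Let $1\le l\le d-1$, and let $\mathcal{B}$ be a set of faces with $l$ vertices whose monomials form a basis of $A^l$. Then
\[
(l+1)h_{l+1}+(d-l)h_l\le\sum_{G\in\mathcal{B}}(\deg G+l).
\]
\end{lemma}

\begin{proof}
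Let $v$ be a vertex. The star $\st v$ is the cone over $\lk v$, so it is Cohen--Macaulay of dimension $d-1$, and $h_l(\st v)=h_l(\lk v)$. The ring $A_v=k[\st v]/(\theta_1,\dotsc,\theta_d)$ is a quotient of $A$, so it is finite dimensional. Hence $\theta_1,\dotsc,\theta_d$ is a linear system of parameters for $k[\st v]$, and $\dim A_v^l=h_l(\lk v)$.

The images of the monomials $x^G$ with $G\in\mathcal{B}$ span $A_v^l$, and the image of $x^G$ vanishes unless $G\cup\{v\}\in\Delta$. Therefore
\[
h_l(\lk v)\le\#\{G\in\mathcal{B}: G\cup\{v\}\in\Delta\}.
\]
For each $G$, exactly $\deg G+l$ vertices $v$ satisfy $G\cup\{v\}\in\Delta$. We now sum over $v$ and apply \eqref{eq:mcmullen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inequality}]
Choose $\mathcal{B}$ as in Lemma~\ref{lem:basis}, so $|\mathcal{B}|=h_l$. There are $f_l-h_l$ faces with $l$ vertices outside $\mathcal{B}$, and each has degree at least $\delta$. By \eqref{eq:count},
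\[
\sum_{G\in\mathcal{B}}\deg G\le(l+1)f_{l+1}-\delta(f_l-h_l).
\]
Substituting this in Lemma~\ref{lem:basis} gives
\begin{equation}\label{eq:step}
\delta(f_l-h_l)\le(l+1)(f_{l+1}-h_{l+1})+(2l-d)h_l.
\end{equation}
The right-hand side does not depend on $h_{l+1}$. Indeed, \eqref{eq:fh} gives
\[
f_l-h_l=\sum_{m=0}^{l-1}\binom{d-m}{l-m}h_m,\qquad
f_{l+1}-h_{l+1}=\sum_{m=0}^{l}\frac{d-l}{l+1-m}\binom{d-m}{l-m}h_m.
\]
The coefficient of $h_l$ on the right-hand side of \eqref{eq:step} is $(l+1)(d-l)+2l-d=l(d-l+1)$. Moving the other terms to the left proves \eqref{eq:main}.

Now assume that $l\ge 2$ and $\delta\ge l+(l+1)(d-l)/2$. Then every term on the right-hand side of \eqref{eq:main} is nonnegative. The term with $m=l-1$ is at least $l(d-l+1)h_{l-1}$, and the term with $m=0$ is positive. Hence $h_l>h_{l-1}$.
\end{proof}

The hypothesis in the definition of $\qcm(i,d)$ does not concern faces with $i$ vertices, so we treat the inequality $h_{i-1}<h_i$ separately.

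\begin{lemma}\label{lem:last}
Let $2\le i\le d$. If every face of $\Delta$ with $i-1$ vertices has degree at least $i(d+2-i)$, then $h_{i-1}<h_i$.
\end{lemma}

\begin{proof}
Set $j=d+1-i$. By \eqref{eq:count} and \eqref{eq:fh},
\[
0\le f_i-(j+1)f_{i-1}=h_i-\sum_{m=0}^{i-1}\binom{d-m}{i-1-m}\left(j+1-\frac{j}{i-m}\right)h_m.
\]
All terms of the sum are nonnegative. The term with $m=i-1$ equals $h_{i-1}$, and the term with $m=0$ is positive.
\end{proof}

\begin{remark}\label{rem:ends}
Suppose that every ridge of $\Delta$ has degree at least $2d$, with no restriction on $d$. Then $h_{l-1}<h_l$ whenever $l\le 5$ or $l\ge d-2$. The case $l=1$ is clear, and the case $l=d$ is Lemma~\ref{lem:last}. In the other cases, Lemma~\ref{lem:degrees} allows us to take $\delta=3d-1-l$ in Theorem~\ref{thm:inequality}, and this is at least $l+(l+1)(d-l)/2$.
\end{remark}

\section{Cohen--Macaulay constructions}

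In this section, we prove the lower bound in Corollary~\ref{cor:CM}. We use a multipartite variant of the sum complexes of Linial, Meshulam, and Rosenthal \cite{LMR}.

Let $I\subseteq\mathbb{Z}/n$ be a nonempty set of consecutive residues. Let $J_m$ be the join of $m$ copies of the discrete set $\mathbb{Z}/n$, and identify its facets with the vectors $x\in(\mathbb{Z}/n)^m$. Let $Z_m(I)$ be the subcomplex generated by the facets with $x_1+\dotsb+x_m\in I$. Each ridge of $J_m$ lies in exactly $|I|$ of these facets. In particular, $Z_m(I)$ and $J_m$ have the same $(m-2)$-skeleton.

\begin{lemma}\label{lem:sum}
If $|I|\ge m$, then $Z_m(I)$ is Cohen--Macaulay over every field.
\end{lemma}

\begin{proof}
The link of a face with $r<m$ vertices is $Z_{m-r}(I')$ for a translate $I'$ of $I$. By Reisner's criterion \cite{Reisner}, it therefore suffices to show that the reduced homology of $Z_m(I)$ vanishes below degree $m-1$. This is clear for $m=1$, so let $m\ge 2$.

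The join $J_m$ has no reduced homology below degree $m-1$, and the two complexes have the same $(m-2)$-skeleton. It is thus enough to prove that their top coboundary maps have equal rank. Equivalently, we must show that a coboundary $\phi\colon(\mathbb{Z}/n)^m\to k$ of $J_m$ which vanishes on the facets of $Z_m(I)$ is zero.

Such a coboundary has the form $\phi=\phi_1+\dotsb+\phi_m$, where $\phi_c$ does not depend on $x_c$. Writing $e_S$ for the indicator vector of $S$, we obtain
\[
\sum_{S\subseteq\{1,\dotsc,m\}}(-1)^{|S|}\phi(x+e_S)=0\quad\text{for all }x.
\]
Hence, if $\phi$ vanishes on all vectors with coordinate sum $s,s+1,\dotsc,s+m-1$, then it vanishes on all vectors with coordinate sum $s+m$. As $I$ contains $m$ consecutive residues, induction shows that $\phi=0$.
\end{proof}

\begin{proposition}\label{prop:CMconstruction}
Let $2\le i\le d$. There is a complex of dimension $d-1$ with $h_i<h_{i-1}$ which is Cohen--Macaulay over every field, and in which every face with $i-1$ vertices has degree at least $d+i-1$.
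\end{proposition}

\begin{proof}
Let $Z=Z_i(I)$, where $|I|=2i-1$ and $n$ is large. For $a<i$, we have $h_a(Z)=h_a(J_i)=\binom{i}{a}(n-1)^a$. The entries of the $h$-vector sum to the number of facets, so
\[
h_i(Z)=(2i-1)n^{i-1}-\bigl(n^i-(n-1)^i\bigr)=(i-1)n^{i-1}+O(n^{i-2}).
\]
For large $n$, this is less than $h_{i-1}(Z)=i(n-1)^{i-1}$.

Let $\Delta$ be the join of $Z$ with a simplex on $d-i$ vertices. Then $\Delta$ is Cohen--Macaulay by Lemma~\ref{lem:sum}, and $h_a(\Delta)=h_a(Z)$ for $a\le i$. Consider a face of $\Delta$ with $i-1$ vertices. If it lies in $Z$, then its degree is $(2i-1)+(d-i)=d+i-1$. Otherwise it has at most $i-2$ vertices in $Z$, and its degree is at least $2n$.
\end{proof}

\section{Special classes and further questions}\label{sec:further}

In this section, we improve the upper bound in Corollary~\ref{cor:CM} for two classes of complexes, and we state what remains open.

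\subsection{Nearly regular complexes}

For $K\ge 1$, say that $\Delta$ is \emph{$K$-regular} if $\deg G\le K\deg G'$ whenever $G$ and $G'$ are faces of the same size. The complexes in Proposition~\ref{prop:RS} are $1$-regular, so restricting to $K$-regular complexes does not change Theorem~\ref{thm:pure}. Within this class, however, the Cohen--Macaulay property lowers the order of growth.

\begin{theorem}\label{thm:regular}
Let $\Delta$ be a $K$-regular Cohen--Macaulay complex of dimension $d-1$. Let $r$ be a positive integer with $r\cdot r!\cdot(3K)^{r-1}\le d$. If every ridge has degree at least $6d^2/r$, then $h_0<h_1<\dotsb<h_d$.
\end{theorem}

For fixed $K$, we may take $r$ of order $\log d/\log\log d$.

\begin{proof}
Set $q=6d^2/r$. By Lemma~\ref{lem:degrees} and \eqref{eq:count},
\begin{equation}\label{eq:growth}
f_{a+1}\ge(q/d)f_a\quad\text{for }0\le a\le d-1.
\end{equation}
Suppose that $h_l\le h_{l-1}$ for some $1\le l\le d$, and set $j=d+1-l$. By \eqref{eq:fh}, we have $h_l\le f_{l-1}$. For $m\le l-1$ and $1\le s\le j$, choosing a subset in two stages shows that $\binom{d-m}{l-1+s-m}\le\binom{d-m}{l-1-m}\binom{j}{s}$. Hence \eqref{eq:fh} gives
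\begin{equation}\label{eq:upper}
f_{l-1+s}\le\binom{j}{s}f_{l-1}+\sum_{a=0}^{s-1}d^{\,s-1-a}h_{l+a}\quad\text{for }1\le s\le j.
\end{equation}

Taking $s=1$, we find that $f_l\le(j+1)f_{l-1}$. Comparison with \eqref{eq:growth} gives $j+1\ge 6d/r\ge 6r$, so $r\le j$. Also, by \eqref{eq:count}, the faces with $l-1$ vertices have average degree at most $l(j+1)$. By $K$-regularity, each of them has degree at most $Kl(j+1)$. The same bound holds for all larger faces, because enlarging a face cannot increase its degree. For $l\le m\le d-1$, Lemma~\ref{lem:basis} now gives
\[
h_{m+1}\le\frac{Kl(j+1)+m}{m+1}\,h_m\le 3Kd\,h_m.
\]
Thus $h_{l+a}\le(3Kd)^af_{l-1}$ for $0\le a\le d-l$.

Combining \eqref{eq:growth} with the case $s=r$ of \eqref{eq:upper}, and using the hypothesis on $r$, we obtain
\[
\left(\frac qd\right)^r\le\frac{f_{l-1+r}}{f_{l-1}}\le\frac{d^r}{r!}+r(3Kd)^{r-1}\le\frac{2d^r}{r!}.
\]
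As $r!\ge(r/e)^r$, this implies that $q\le 2ed^2/r<6d^2/r$, a contradiction.
\end{proof}

\subsection{Balanced complexes}

A pure complex of dimension $d-1$ is \emph{balanced} if its vertices can be colored with $d$ colors so that every facet uses each color once. Swartz also considered balanced complexes in \cite[Section~4]{SwartzgElements}. Rank selection and Proposition~\ref{prop:CMconstruction} give the exact bound on ridge degrees for this class.

\begin{proposition}\label{prop:balanced}
If $\Delta$ is a balanced Cohen--Macaulay complex of dimension $d-1$ and every ridge has degree at least $2d$, then $h_0<h_1<\dotsb<h_d$. The number $2d$ cannot be replaced by $2d-1$.
\end{proposition}

\begin{proof}
There are more than $2d$ vertices, so $h_0<h_1$. Let $2\le l\le d$. For a set $S$ of $l$ colors, let $\Delta_S$ be the subcomplex induced on the vertices with colors in $S$. By \cite{StanleyBalanced}, $\Delta_S$ is Cohen--Macaulay of dimension $l-1$, and
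\[
\sum_{|S|=l}h_l(\Delta_S)=h_l,\qquad\sum_{|S|=l}h_{l-1}(\Delta_S)=(d-l+1)h_{l-1}.
\]
A ridge of $\Delta_S$ misses one color of $S$, and it lies in a ridge of $\Delta$ which misses the same color. Its degree in $\Delta_S$ is therefore at least $2d\ge 2l$. Lemma~\ref{lem:last}, applied to $\Delta_S$ in top degree, gives $h_{l-1}(\Delta_S)<h_l(\Delta_S)$. Summing over $S$ shows that $h_{l-1}<h_l$.

For the last assertion, note that the complex in Proposition~\ref{prop:CMconstruction} with $i=d$ is balanced.
\end{proof}

\subsection{The remaining gap}

For large $d$, our results only place $\qcm(d,d)$ between $2d$ and $(1+o(1))d^2/8$.

\begin{question}
Is $\qcm(d,d)=2d$ for every $d\ge 2$?
\end{question}

By Corollary~\ref{cor:CM}, Proposition~\ref{prop:balanced}, and Remark~\ref{rem:ends}, a counterexample would have $d\ge 13$, would not be balanced, and would satisfy $h_l\le h_{l-1}$ for some $l$ with $6\le l\le d-3$.

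\end{document}
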